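\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PT}{\mathcal T}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ppt}{\operatorname{ppt}}
\newcommand{\deff}{\operatorname{def}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{On monotonicity of the number of pseudo-triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that a planar point set in general position has at least as many pointed pseudo-triangulations as triangulations. We prove this for sets with at most three interior points and any number of extreme points. For arbitrary sets we prove that making one interior point pointed does not decrease the count, on average over the point. The general conjecture is not settled here.
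\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A convex $n$-gon can be triangulated in $C_{n-2}$ ways, where $C_m=\frac1{m+1}\binom{2m}{m}$ is the Catalan number. Once some of the $n$ points lie inside the convex hull, the number of triangulations depends on their position. For instance, five points have $5$, $3$ or $2$ triangulations according to whether they have $0$, $1$ or $2$ interior points.

There is a second way to extend the problem beyond convex position. One may allow as faces all simple polygons with exactly three convex angles, and require a reflex angle at every vertex. Such subdivisions are the pointed pseudo-triangulations. The same three sets of five points have $5$, $8$ and $13$ of them.

Both extensions belong to one family of counting problems, in which we prescribe the interior points that carry a reflex angle. The count is expected to grow with the number of such points. In this paper we study this growth by means of two weighted counts. In the first one, edges get real multiplicities which nearly cancel under flips. In the second one, subdivisions get signs, and the total survives a motion of the points.

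\subsection{Pseudo-triangulations and flips}
Let $P\subset\R^2$ be a set of $n\ge3$ points, no three of them collinear. Denote by $I\subset P$ the set of points interior to the convex hull of $P$, and put $i=|I|$. A {\em plane graph} on $P$ is a set $G$ of pairwise non-crossing segments with endpoints in $P$. A vertex is {\em non-pointed} in $G$ if it lies inside a triangle formed by three of its neighbors, and {\em pointed} otherwise. Let $\nu(G)$ be the number of non-pointed vertices.

A {\em pseudo-triangle} is a simple polygon with exactly three interior angles smaller than $\pi$. A plane graph without isolated vertices is a {\em pseudo-triangulation} of $P$ if it subdivides the convex hull of $P$ into pseudo-triangles. For $W\subset I$, let $\PT_W$ be the set of pseudo-triangulations whose set of pointed interior vertices is exactly $W$, and put $\pt_W=|\PT_W|$. Thus $\tr(P)=\pt_\emptyset$ is the number of triangulations that use all the points, and $\ppt(P)=\pt_I$ is the number of {\em pointed} pseudo-triangulations.

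We use the following standard facts, see \cite{AABK,OS} and the survey \cite{RSS}.

\begin{prop}\label{standard}
\noindent
\begin{enumerate}
\item For every plane graph $G$ on $P$ the defect
$$\deff(G)=2n-3+\nu(G)-|G|$$
is non-negative. It vanishes if and only if $G$ is a pseudo-triangulation. In this case $G$ has $n-2+\nu(G)$ bounded faces.
\item Let $T\in\PT_W$ and let $e$ be an interior edge of $T$. Then exactly one of the following holds.
\begin{itemize}
\item One has $T-e\in\PT_{W\cup\{v\}}$ for an endpoint $v\notin W$ of $e$.
\item The graphs $T$ and $T-e$ have the same pointed vertices, and there is a unique segment $e'\ne e$ with $T-e+e'\in\PT_W$.
\end{itemize}
\item For $T\in\PT_W$ and $u\in W$ there is a unique segment $e$ such that $T+e\in\PT_{W\setminus\{u\}}$.
\end{enumerate}
\end{prop}

In the first case of (2) the edge $e$ is called {\em removable}. In the second case it is called {\em flippable}, and the unordered pair $\{T,T-e+e'\}$ is a {\em flip}. We denote the map given by (3) by $\iota_u:\PT_W\to\PT_{W\setminus\{u\}}$.

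\subsection{Comparing the counts}
Br\"onnimann, Kettner, Pocchiola and Snoeyink \cite{BKPS} conjectured that
\begin{equation}\label{conj}
\ppt(P)\ge\tr(P)
\end{equation}
for every $P$, and checked this by computer for $n\le10$. Sets with one interior point, known as {\em wheels}, were treated by Randall, Rote, Santos and Snoeyink \cite{RRSS}.

Aichholzer, Orden, Santos and Speckmann \cite{AOSS} proposed the stronger inequality
\begin{equation}\label{mono}
\pt_{W\cup\{v\}}\ge\pt_W\qquad(W\subset I,\ v\in I\setminus W).
\end{equation}
They verified it for almost convex sets, single chains and double chains. In the opposite direction one always has $\pt_{W\cup\{v\}}\le3\pt_W$, see \cite{AOSS,RRSS}. We do not know of an earlier proof of \eqref{conj} for all sets with two interior points.

We prove \eqref{conj} for $i\le3$ and \eqref{mono} for $i\le2$, with no restriction on $n$. For arbitrary $P$ we prove an averaged form of \eqref{mono}. It has no loss for $W=\emptyset$ and a loss proportional to $|W|$ in general. Because of this loss our results fall short of \eqref{conj} for $i\ge4$.

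\section{Weighted counts of pseudo-triangulations}

\subsection{Definitions}
The {\em weight} of an angle $\theta\in(0,2\pi]$, $\theta\ne\pi$, is
$$w(\theta)=\begin{cases}\theta/\pi,&\theta<\pi,\\ \theta/\pi-1,&\theta>\pi.\end{cases}$$
A pseudo-triangle with $k$ vertices has angle sum $(k-2)\pi$ and $k-3$ reflex angles. So the weights of its angles add up to $1$. If two adjacent angles are merged, then their weights add up, unless two convex angles merge into a reflex one. In particular, the weights add up whenever we delete an interior edge at a vertex without changing the pointedness of this vertex.

\begin{defn}
Let $e$ be an edge of a pseudo-triangulation $T$. Its {\em multiplicity} $\mu_T(e)$ is the sum of the weights of those angles of bounded faces of $T$ which have $e$ as a side.
\end{defn}

For an interior edge of a triangulation, the inequality $\mu_T(e)\ge1$ is the classical local Delaunay condition.

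\begin{prop}\label{basic}
Let $T$ be a pseudo-triangulation of $P$.
\begin{enumerate}
\item We have $\mu_T(e)\le1$ for the edges of the convex hull, and $\mu_T(e)\le2$ for the interior edges.
\item We have $\sum_{e\in T}(\mu_T(e)-1)=\nu(T)-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Each bounded face has total weight $1$, which gives (1). Each angle has two sides, so the sum of all multiplicities is $2(n-2+\nu(T))$. It remains to subtract the number $2n-3+\nu(T)$ of edges.
\end{proof}

\begin{defn}
Put $a_j=\sum_{|W|=j}\pt_W$. The {\em counting polynomial} of $P$ is
$$Z_P(y)=\sum_Ty^{\nu(T)}=\sum_{j=0}^ia_jy^{i-j},$$
where $T$ runs over all pseudo-triangulations of $P$.
\end{defn}

The leading coefficient of $Z_P$ is $\tr(P)$, and $Z_P(0)=\ppt(P)$.

For $v\in I$, let $P_v$ be the set formed by $v$ and the radial projections of the other points of $P$ to a circle centered at $v$. It is a wheel in general position with interior point $v$.

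\subsection{Monotonicity and invariance}
Our main result for arbitrary sets is the following.

\begin{theorem}\label{main}
For every $P$ and every $W\subset I$ one has
$$\sum_{v\in I\setminus W}\pt_{W\cup\{v\}}\ \ge\ \Big(i-\frac53|W|\Big)\pt_W.$$
In particular, $\sum_{v\in I}\pt_{\{v\}}\ge i\cdot\tr(P)$.
\end{theorem}

Theorem \ref{main} is proved in Section \ref{proof1}. It controls the top coefficients of $Z_P$. We combine it with the following auxiliary identities at $y=-1$, which are proved in Section \ref{proof2}.

\begin{theorem}\label{invariance}
For every $P$ and every $v\in I$ one has
$$\sum_T(-1)^{\nu(T)}=C_{n-2},\qquad
\sum_{T:\ v\text{ non-pointed}}(-1)^{\nu(T)-1}=\tr(P_v).$$
Consequently, $Z_P(-1)=C_{n-2}$ and $Z_P'(-1)=\sum_{v\in I}\tr(P_v)$.
\end{theorem}

\subsection{Examples}

\begin{exa}
A triangle with one interior point has one triangulation and three pointed pseudo-triangulations. Thus $Z_P(y)=3+y$, and $Z_P(-1)=2=C_2$. A convex quadrilateral with one interior point has three triangulations, so Theorem \ref{invariance} gives $Z_P(y)=8+3y$.
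\end{exa}

\begin{exa}
A triangle with two interior points has two triangulations. Each of the two wheels $P_v$ is a quadrilateral with one interior point. Hence
$$Z_P(y)=5+6(1+y)+2(1+y)^2=13+10y+2y^2.$$
\end{exa}

\subsection{Sets with at most three interior points}

\begin{cor}\label{three}
Suppose that $1\le i\le3$. Then
$$\ppt(P)\ge\tr(P)+C_{n-2}.$$
Furthermore, the average $a_j/\binom ij$ of the numbers $\pt_W$ with $|W|=j$ is a non-decreasing function of $j$.
\end{cor}

\begin{proof}
Write $Z_P(y)=\sum_{k=0}^ib_k(1+y)^k$. Comparing the two top coefficients and using Theorem \ref{main}, we get
$$b_i=\tr(P),\qquad b_{i-1}=a_1-i\,a_0\ge0.$$
By Theorem \ref{invariance},
$$b_0=C_{n-2},\qquad b_1=\sum_{v\in I}\tr(P_v)>0.$$
For $i\le3$ these are all the coefficients. Therefore
$$\ppt(P)=Z_P(0)=\sum_kb_k\ge b_i+b_0.$$
The second statement follows from the formula
$$\frac{a_j}{\binom ij}=\sum_kb_k\frac{\binom k{i-j}}{\binom ij}=\sum_kb_k\frac{\binom j{i-k}}{\binom ik}.\qedhere$$
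\end{proof}

\begin{cor}
If $I=\{u,v\}$, then
$$\pt_{\{u\}}-\tr(P)=\tr(P_v),\qquad \ppt(P)-\pt_{\{u\}}=\tr(P_u)+C_{n-2}.$$
In particular, all the inequalities \eqref{mono} hold strictly for sets with two interior points.
\end{cor}

\begin{proof}
The first formula is the second identity of Theorem \ref{invariance}. By symmetry, $\pt_{\{v\}}-\tr(P)=\tr(P_u)$. Substitute this into the first identity, which reads $\ppt(P)-\pt_{\{u\}}-\pt_{\{v\}}+\tr(P)=C_{n-2}$.
\end{proof}

\begin{rem}
In general, \eqref{conj} is equivalent to $b_0+\dots+b_{i-1}\ge0$. The terms $b_0$, $b_1$ and $b_{i-1}$ are non-negative for every $P$. We do not determine the signs of the others.
\end{rem}

\subsection{Arbitrary sets}
The {\em flip graph} on $\PT_W$ has the flips as its edges. A pointed pseudo-triangulation has $n+i-3$ interior edges, all of them flippable, so the flip graph on $\PT_I$ is regular of degree $n+i-3$. A triangulation has $i$ more interior edges. On average this surplus gives no additional flips.

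\begin{cor}
The average degree of the flip graph of triangulations of $P$ is at most $n+i-3$.
\end{cor}

\begin{proof}
A triangulation has $n+2i-3$ interior edges, each of them either flippable or removable. By Proposition \ref{standard}(3), the number of pairs formed by a triangulation and a removable edge of it is $a_1$. By Theorem \ref{main} this number is at least $i\cdot\tr(P)$.
\end{proof}

The inequalities \eqref{mono} would imply that $P$ has at least $2^i\tr(P)$ pseudo-triangulations in total. We obtain such a bound with a smaller base.

\begin{cor}
The number of pseudo-triangulations of $P$ is at least
$$(8/3)^{3i/5}\tr(P)\ \ge\ 1.8^{\,i}\tr(P).$$
\end{cor}

\begin{proof}
Summing Theorem \ref{main} over $|W|=j$ gives
$$(j+1)a_{j+1}\ge\Big(i-\frac53j\Big)a_j.$$
Put $\alpha=3i/5$ and $J=\lceil\alpha\rceil\le i$. By induction, $a_j\ge\binom\alpha j(5/3)^ja_0$ for $0\le j\le J$. The derivative of $(1+x)^\alpha$ of order $J+1$ is non-positive for $x\ge0$. So Taylor's formula gives
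$$\sum_{j=0}^J\binom\alpha j\Big(\frac53\Big)^j\ge\Big(\frac83\Big)^\alpha.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

We sum the identity of Proposition \ref{basic}(2) over $T\in\PT_W$. The edges of the convex hull, the removable edges and the flippable edges are estimated separately.

Fix $\epsilon>0$ and an edge $e_0$ of the convex hull. We may assume that
\begin{equation}\label{flat}
\mu_T(e_0)\le\epsilon\quad\text{for all }T.
\end{equation}
Indeed, choose affine coordinates $(\xi,\eta)$ in which $e_0$ has endpoints $(\pm1,0)$ and the other points of $P$ have $\eta>0$. For $M>0$ the projective transformation
$$(\xi,\eta)\mapsto\frac{(\xi,\eta)}{1+M\eta}$$
preserves the orientations of all triples of points of $P$, and hence all the numbers $\pt_W$. It fixes $e_0$, and the images of the other points tend to the origin as $M\to\infty$. So both angles of the convex hull adjacent to $e_0$ tend to $0$.

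Let $\{T,T'\}$ be a flip in $\PT_W$, where $T'=T-e+e'$. Define its {\em excess} as
$$\mu_T(e)+\mu_{T'}(e')-2.$$
The sum of $\mu_T(e)-1$ over all $T\in\PT_W$ and all flippable $e\in T$ equals the total excess of all flips. We say that the flip is {\em singular at} $u$ if $u$ is a common endpoint of $e$ and $e'$, and {\em regular} if these edges have no common endpoint.

\begin{lem}\label{excess}
The excess of a regular flip is at most $0$. The excess of a singular flip is at most $1$.
\end{lem}

\begin{proof}
Let $Q$ be the face of $T-e$ formed by the two pseudo-triangles adjacent to $e$. Since $e$ is flippable, the weights add up at both of its endpoints. Hence the angles of $Q$ have total weight $2$, and $\mu_T(e)$ is the sum of the weights of the two angles of $Q$ divided by $e$.

The face $Q$ is not a pseudo-triangle, so $e'$ lies in $Q$ as well. In the same way $\mu_{T'}(e')$ is the sum of the weights of the two angles of $Q$ divided by $e'$. For a regular flip these four angles are distinct. For a singular flip at most one angle occurs twice, and its weight is at most $1$.
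\end{proof}

\begin{lem}\label{singular}
A flip in $\PT_W$ can be singular only at a point $u\in W$. The total excess of the flips singular at $u$ is at most $\frac23\pt_W$.
\end{lem}

\begin{proof}
Suppose that $e$ and $e'$ share the endpoint $u$. Then $T\cup T'=T+e'$ is a plane graph with one more edge than $T$. Every vertex other than $u$ has the same incident edges in $T\cup T'$ as in one of the graphs $T$, $T'$, so its pointedness is unchanged. Since the defect is non-negative, $u$ must be pointed in $T$ and non-pointed in $T\cup T'$, and then $\deff(T\cup T')=0$. Thus $u\in W$ and $\iota_u(T)=\iota_u(T')=T\cup T'$.

Conversely, two distinct elements of a fiber of $\iota_u$ form a flip singular at $u$. So it suffices to show that the flips inside a fiber with $r$ elements have total excess at most $\frac23r$.

Consider the fiber over $\widehat T\in\PT_{W\setminus\{u\}}$. Each of its elements is obtained by deleting an edge at $u$ such that the two angles at $u$ adjacent to this edge add up to more than $\pi$. The total angle at $u$ is $2\pi$, so any two such edges are sides of a common angle. Therefore $r\le3$, and $r=3$ is possible only if $u$ is $3$-valent in $\widehat T$. If $r\le1$ there are no flips. If $r=2$ there is one flip, and by Lemma \ref{excess} its excess is at most $1<\frac43$.

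Let $r=3$, and let $a,b,c$ be the neighbors of $u$ in $\widehat T$. Deleting $ua$, $ub$ or $uc$ does not change the pointedness of $a$, $b$ or $c$. Deleting $u$ altogether removes one non-pointed vertex and three edges, and thus preserves the defect. So $\widehat T-u$ is a pseudo-triangulation of $P\setminus\{u\}$. Its face containing $u$ has three angles divided by $ua$, $ub$, $uc$. Their weights satisfy $w_a+w_b+w_c\le1$.

In each element of the fiber the vertex $u$ is $2$-valent, and its two angles have total weight $1$. Hence the edge $ua$ has multiplicity $1+w_a$ in both elements of the fiber that contain it, and similarly for $ub$ and $uc$. The total excess of the three flips is therefore
$$2(w_a+w_b+w_c)\le2=\tfrac23r.\qedhere$$
\end{proof}

We can now finish the proof. Every $T\in\PT_W$ has $\nu(T)=i-|W|$. By Proposition \ref{basic}(2),
$$(i-|W|-1)\pt_W=\sum_{T\in\PT_W}\ \sum_{e\in T}(\mu_T(e)-1).$$
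By Proposition \ref{basic}(1) and \eqref{flat}, the edges of the convex hull contribute at most $(\epsilon-1)\pt_W$ to the right-hand side. By Lemmas \ref{excess} and \ref{singular}, the flippable edges contribute at most $\frac23|W|\pt_W$. Each pair $(T,e)$ with removable $e$ contributes at most $1$. By Proposition \ref{standard}(3), the map $(T,e)\mapsto T-e$ is a bijection between these pairs and the union of the sets $\PT_{W\cup\{v\}}$, $v\in I\setminus W$. Adding up, we get
$$\Big(i-\frac53|W|-\epsilon\Big)\pt_W\le\sum_{v\in I\setminus W}\pt_{W\cup\{v\}}.$$
Since $\epsilon>0$ is arbitrary, Theorem \ref{main} follows.\qed

\section{Proof of Theorem \ref{invariance}}\label{proof2}

We move the points to a circle and check that the signed counts do not change on the way. Continuous motion is a standard method for counting problems on point sets; for its use on wheels see \cite{PWW}.

For the first identity, choose a point $o$ which lies on no line spanned by $P$. For the second identity, put $o=v$. Write each point $p\in P\setminus\{o\}$ as $o+d_p/\lambda_p$, where $d_p$ is a unit vector and $\lambda_p>0$. We keep the vectors $d_p$ fixed and vary the numbers $\lambda_p$.

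No two of the vectors $d_p$ are parallel. Hence the points stay distinct, and $o$ is never collinear with two of them. Three points $a,b,c$ different from $o$ are collinear if and only if
$$\lambda_a\det(d_b,d_c)+\lambda_b\det(d_c,d_a)+\lambda_c\det(d_a,d_b)=0.$$
Different triples give different hyperplanes in the space of parameters $(\lambda_p)$. So we can connect the initial parameters to $(1,\dots,1)$ by a path in the positive orthant which meets these hyperplanes finitely many times, one at a time and transversally.

In the first case the final set is in convex position. It has $C_{n-2}$ pseudo-triangulations, all with $\nu=0$. In the second case the final set is $P_v$. Its pseudo-triangulations with non-pointed $v$ are its triangulations, and they all have $\nu=1$. Thus Theorem \ref{invariance} is a consequence of the following lemma.

\begin{lem}
Let $P(t)$, $-\epsilon\le t\le\epsilon$, be a continuous family of sets of $n$ distinct labeled points, in general position for $t\ne0$. Suppose that $P(0)$ has a single collinear triple $a,x,b$, where $x$ is between $a$ and $b$, and that $x$ crosses the line $ab$ at $t=0$. Then $\sum_T(-1)^{\nu(T)}$ is the same for $t<0$ and for $t>0$. This remains true if the sum is restricted to the pseudo-triangulations in which a given vertex $v\ne x$ is non-pointed.
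\end{lem}

\begin{proof}
We may take $|t|$ to be as small as we wish. We identify graphs on $P(t)$ for different $t$ by means of the labels.

Crossings and pointedness are determined by the orientations of triples. The segments $xa$ and $bc$ are disjoint in $P(0)$ for any $c\notin\{a,x,b\}$, and so are $xb$ and $ac$. So the only crossings that depend on the sign of $t$ are those of $ab$ with the segments $xc$. The pointedness of a vertex can depend on the sign of $t$ only if this vertex is one of $a,x,b$ and is adjacent to the other two. Therefore a graph which contains neither the edge $ab$ nor the pair of edges $xa,xb$ gives the same contribution for both signs of $t$.

We divide the remaining graphs into groups of five. Each group is determined by a graph $H$ which contains $xa$ and $xb$ but not $ab$. It consists of
$$H,\quad H+ab,\quad H+ab-xa,\quad H+ab-xb,\quad H+ab-xa-xb.$$
A segment with no endpoint in $\{a,x,b\}$ crosses $ab$ if and only if it crosses $xa$ or $xb$. So if $H$ is not plane, then no graph of the group is plane, for either sign of $t$. Assume that $H$ is plane.

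In each of the five graphs the vertex $a$ is adjacent to $x$ or to $b$, and the directions from $a$ to these two points coincide at $t=0$. No other edge at $a$ is parallel to this direction. Hence the pointedness of $a$ is the same in all five graphs and for both signs of $t$. The same holds for $b$, and clearly for all vertices outside $\{a,x,b\}$. In particular, the restriction on $v$ either keeps or discards the whole group.

Let $\nu_0$ be the number of non-pointed vertices different from $x$, and put
$$\delta=2n-3+\nu_0-|H|.$$
Neither number depends on the sign of $t$. Let $N$ be the set of neighbors of $x$ in $H$ other than $a$ and $b$. We compare the total contributions of the group for the two signs of $t$.

If $N$ is empty, then all five graphs are plane and $x$ is pointed in each of them, for both signs of $t$. If $N$ has points on both sides of the line $ab$, then only $H$ is plane and $x$ is non-pointed in it, again for both signs of $t$. In these two cases nothing changes.

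It remains to consider a non-empty set $N$ lying on one side of the line $ab$. Suppose first that $x$ is on the other side. Then only $H$ is plane, and $x$ is pointed in $H$. Thus $\deff(H)=\delta$, and in particular $\delta\ge0$. The group contributes $(-1)^{\nu_0}$ if $\delta=0$, and nothing otherwise.

Suppose now that $x$ is on the same side as $N$. Then all five graphs are plane, and $x$ is non-pointed exactly when it is adjacent to both $a$ and $b$. We get the following table.
$$
\begin{array}{l|c|c}
\text{graph}&\text{vertex }x&\text{defect}\\ \hline
H&\text{non-pointed}&\delta+1\\
H+ab&\text{non-pointed}&\delta\\
H+ab-xa&\text{pointed}&\delta\\
H+ab-xb&\text{pointed}&\delta\\
H+ab-xa-xb&\text{pointed}&\delta+1
\end{array}
$$
If $\delta>0$, the group contains no pseudo-triangulations. If $\delta=0$, it contains three, and they contribute
$$(-1)^{\nu_0}(-1+1+1)=(-1)^{\nu_0}.$$
So the contribution of every group is the same for both signs of $t$.
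\end{proof}

\end{document}
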